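\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Note}[Proposition]{Note}
\newtheorem{Definition}[Proposition]{Definition}
\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\db{\bar\partial}
\title{Optimal Analytic Continuation of Taylor Series\\ from Exact and Inexact Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A function analytic on a given Riemann surface, with a given bound on its growth, is to be recovered from $n$ Maclaurin coefficients. For exact coefficients and a simply connected surface, Costin and Dunne proved that re-expansion in the uniformizing variable is optimal up to a factor which is unbounded near the boundary. We replace this factor by one smaller than $2$, with best possible constants, for every weight depending on the conformal distance to the boundary.

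We then solve the problem for coefficients known to precision $\epsilon$. The logarithm of the optimal error is given by an obstacle problem, up to $O(\log n)$, uniformly in $\epsilon$, in the weight and in the point. An explicit linear procedure attains this accuracy. Finally, we find the exact exponential rate on surfaces of arbitrary topology, under a condition on the weight which cannot be dropped. For the one-cut plane the rate is computed in closed form.

\medskip\noindent{\bf MSC} codes: 30B40, 30F15, 30E10, 31A15, 41A25
\end{abstract}

\section{Introduction}

Perturbative calculations in analysis and physics usually end with a finite list of series coefficients, often known to a fixed number of digits only. What one has in addition is structural: the Riemann surface $\Omega$ on which the function $F$ lives, and a bound on its growth. We ask how many digits of $F(\omega_0)$, $\omega_0\in\Omega$, can be extracted from this information, and by which procedure.

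Costin and Dunne \cite{CD} treated $n$ exact coefficients on a simply connected $\Omega$. Let $\psi$ map $\Omega$ conformally onto the unit disk, and let $r=|\psi(\omega_0)|$. Their optimality theorem states that, if $|F|\le1$, the truncated expansion in powers of $\psi$ has error at most $r^n/(1-r)$, while no procedure can guarantee less than $r^n$. If instead $|F|\,W(|\psi|)\le 1$, the upper and lower bounds obtained in their proof are
\begin{equation}\label{eq:CD}
\inf_{r<t<1}\frac{r^n}{W(t)\,t^{n-1}(t-r)}\qquad\text{and}\qquad \frac{r^n}{\sup_t t^nW(t)} .
\end{equation}

Three questions remain. First, these bounds differ by a factor of at least $1/(1-r)$, which is large near singularities. For $W=1$ the gap is closed by earlier work of Osipenko \cite{Os76}. Second, re-expansion amplifies errors in the coefficients exponentially. Costin, Dunne and Meynig \cite{CDM} found the order at which it breaks down, but this does not tell what the best procedure achieves. The dependence on the precision of the data is among the questions listed in \cite[\S1]{CD}. Third, it is left open in \cite[\S1.1]{CD} how to profit from a nontrivial topology of $\Omega$.

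Our results are the following.
\begin{itemize}
\item[--] For exact data and every weight $W(|\psi|)$, the optimal error lies between $M_n(r)$ and $\frac{2}{1+r^2}M_n(r)$, where $M_n$ is explicit. Neither constant can be improved (Theorem \ref{T1}).
\item[--] For data of precision $\epsilon$ the optimal error is $e^{u(\omega_0)}$ up to a power of $n$, where $u$ is the extremal function of an obstacle problem. This holds for all $n$, $\epsilon$, $\omega_0$ and all such weights, and a least squares version of the re-expansion attains it (Theorem \ref{T2}).
\item[--] The same obstacle problem bounds the exponential rate on every Riemann surface. It gives the exact rate for all weights on surfaces of finite topology, and on any surface if the weight allows growth like the reciprocal distance to the singularities (Theorem \ref{T3}).
\end{itemize}
Theorem \ref{T2} is false with absolute constants (Note \ref{Nsharp}), and the exact rate in Theorem \ref{T3} fails for some pairs $\Omega,W$ (Note \ref{Ntop}). We do not determine the best powers of $n$ in Theorem \ref{T2}.

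{\em Overview of the paper.} The three theorems are proved in \S\ref{S2}, \S\ref{S3} and \S\ref{S4}. In \S\ref{S5} we deduce how many digits the coefficients must have, and work out an example. Earlier results are compared with ours in \S\ref{S6}.

{\em Illustrative example.} Let $\Omega=\CC\setminus[1,\infty)$ and $T=\log(1/\epsilon)$. The re-expansion of \cite{CD} breaks down after about $T/\log(3+2\sqrt2)$ terms. We show that the later coefficients are nevertheless valuable: for $n\gg T$, close to the branch point, the $n$ inexact coefficients are worth about $\sqrt{2nT/\pi}$ exact ones.

\subsection{Settings and Notations}

We write $\DD_t$ for the open disk of radius $t$ about $0$, and $\DD=\DD_1$. Throughout, $\Omega$ is a noncompact Riemann surface containing the disk $\DD$ of the expansion variable $\omega$. Its Green's function, if it exists, is $g(\cdot,\cdot)$, and $g=g(\cdot,0)=-\log|\omega|+O(1)$ near $0$. We put
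\[
\lambda=\inf_{\omega\in\DD}\ e^{-g(\omega)}/|\omega| .
\]
By the maximum principle, $0<\lambda\le1$, $e^{-g}\le|\omega|$ in $\DD$, and $e^{-g}\ge\lambda$ outside $\DD$.

In Theorems \ref{T1} and \ref{T2}, $\Omega$ is conformally a disk, as in \cite{CD}. Then $z=\psi(\omega)$ is the conformal map onto $\DD$ with $\psi(0)=0$, $\psi'(0)>0$. We write $\phi=\psi^{-1}$ and $z_0=\psi(\omega_0)$. Here $e^{-g}=|\psi|$, and $\psi'(0)/4\le\lambda\le\psi'(0)$ by Koebe's theorem.

A {\em weight} is a continuous function $W:\Omega\to(0,1]$, and $\|F\|_W=\sup_\Omega|F|W$. It is {\em radial} if it depends on $|\psi|$ only, and we then write $W=W(|z|)$. The Maclaurin coefficients of $F$ are $a_k(F)$.

\begin{Definition}
For $n\ge1$ and $0\le\epsilon\le1$, the {\em optimal error} at $\omega_0$ is
\[
E_n(\epsilon)=\inf_{R:\CC^n\to\CC}\ \sup\Big\{|F(\omega_0)-R(\tilde a)|:\ \|F\|_W\le1,\ \ |\tilde a_k-a_k(F)|\le\epsilon\ \text{ for }k<n\Big\}.
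\]
We call $F$ {\em admissible} if $\|F\|_W\le1$ and $|a_k(F)|\le\epsilon$ for $k<n$.
\end{Definition}

\begin{Note}
A basic fact of optimal recovery \cite{MR} is that
\begin{equation}\label{eq:dual}
E_n(\epsilon)=\sup\{|F(\omega_0)|:F\text{ admissible}\}.
\end{equation}
Indeed, if $F$ is admissible, both $F$ and $-F$ fit the data $\tilde a=0$, which gives ``$\ge$''. Conversely, give the pairs $(F,e)$, $e\in\CC^n$, the norm $\max(\|F\|_W,\|e\|_\infty/\epsilon)$, with $e=0$ if $\epsilon=0$. Restrict the functional $F(\omega_0)$ to the subspace $a(F)+e=0$, and extend it to a functional $\ell$ of the same norm. Then $F(\omega_0)-\ell(F,e)$ depends only on $a(F)+e$, and this defines $R$.

Since the constant $\epsilon$ is admissible, $E_n(\epsilon)\ge\epsilon$. We do not assume that $\DD$ is the largest disk in $\Omega$, so errors $\epsilon\rho^{-k}$ with $\rho<1$ are covered by rescaling $\omega$.
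\end{Note}

\section{Optimal Reconstruction from Exact Coefficients}\label{S2}

Let $W$ be radial, and put $W(1)=\limsup_{t\to1}W(t)$. The answer depends on $W$ through the norms of the monomials.

\begin{Definition}
Let $\mu_k=\max_{0\le t\le1}t^kW(t)$, let $r_k$ be a point where the maximum is attained, and let
\[
M_n(r)=\max_{k\ge n}\ r^k/\mu_k,\qquad 0\le r<1 .
\]
\end{Definition}

Put $s_k=\mu_{k+1}/\mu_k$ and $s_{-1}=0$. From $\mu_{k+1}\ge r_k\mu_k$ and $\mu_k\ge\mu_{k+1}/r_{k+1}$ we get $r_k\le s_k\le r_{k+1}$. Since $\mu_k^{1/k}\to1$, we have $s_k\to1$. Consequently
\begin{equation}\label{eq:M}
M_0(r)=\frac{r^k}{\mu_k}\ \ (s_{k-1}\le r\le s_k),\qquad M_n(r)=\begin{cases}r^n/\mu_n,&r\le r_n,\\ M_0(r),&r\ge r_n,\end{cases}
\end{equation}
and $M_0\ge1$. If $f=\sum b_kz^k$ and $\|f\|_W\le1$, the maximum principle and Cauchy's estimate give
\begin{equation}\label{eq:circ}
|f(z)|\le r_k^k/\mu_k\quad(|z|\le r_k),\qquad |b_k|\le1/\mu_k .
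\end{equation}
For $f=F\circ\phi$, the numbers $b_0,\dots,b_{n-1}$ are determined by $a_0(F),\dots,a_{n-1}(F)$.

\subsection{The Sharp Optimality Theorem}

\begin{Theorem}[{\bf Exact data}]\label{T1}
Let $\Omega$ be conformally a disk, let $W$ be any radial weight, and let $r=|z_0|$.
\begin{enumerate}
\item We have
\begin{equation}\label{eq:T1}
M_n(r)\le E_n(0)\le\frac{2}{1+r^2}\,M_n(r),
\end{equation}
and $E_n(0)=M_n(r)$ if $r\le r_n$.
\item These upper bounds are achieved by the damped re-expansion
\begin{equation}\label{eq:filter}
R_n=\sum_{k<n}b_kz_0^k\,\max\Big(0,\ 1-(r/r_n)^{2(n-k)}\Big).
\end{equation}
\item For each $n\ge1$ and each $r\in(0,1)$, neither constant in \eqref{eq:T1} can be improved in the class of radial weights.
\end{enumerate}
\end{Theorem}

The main step is the following lemma. Its zero-counting argument comes from the sharp form of the three circles theorem; see \cite{Rob}.

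\begin{Lemma}\label{L1}
If $\|f\|_W\le1$, then $|f(z)|\le\frac{2}{1+|z|^2}M_0(|z|)$ in $\DD$.
\end{Lemma}

\begin{proof}
We use only \eqref{eq:circ}, which is inherited by $f(tz)$, $t<1$. So we may assume that $f$ is analytic in $\overline\DD$. Let $m(r)=\max_{|z|=r}|f|$. By \eqref{eq:circ}, $m\le M_0$ on $[0,r_0]$ and at each $r_k$. On $[r_k,s_k]$ and on $[s_k,r_{k+1}]$ the function $\log(m/M_0)$ is convex in $\log r$, whereas $\log\frac2{1+r^2}$ is concave. (If $r_0=0$, note instead that on $[0,s_0]$ the function $m$ increases and $M_0$ is constant.) It therefore suffices to prove the bound for $|z|=s_k$ when $r_k<s_k<r_{k+1}$, and by rotation for $z=s_k$.

Let $a=r_k/s_k<1$, $b=r_{k+1}/s_k>1$ and $h(\zeta)=\mu_kf(s_k\zeta)/(s_k\zeta)^k$. Then $|h|\le1$ on $|\zeta|=a$ and $|h|\le b$ on $|\zeta|=b$. Since $b\le1/s_k$, it is enough to show that
\begin{equation}\label{eq:ann}
|h(1)|\le 2/(1+b^{-2}).
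\end{equation}
If $a=0$, then $k=0$ and this is the Schwarz--Pick lemma. If $a>0$, let
\[
\Phi(\zeta)=\frac{1+\zeta}{1+\zeta/b^2}\,e^{-q(\zeta)},\qquad
q(\zeta)=\sum_{j\ge1}(-1)^{j+1}\,\frac{1-b^{-2j}}{j}\,a^j\,\frac{(b/\zeta)^j-(\zeta/b)^j}{(b/a)^j-(a/b)^j}.
\]
On $|\zeta|=b$ we have $\Re q=0$, and on $|\zeta|=a$ we have $\Re q=\log\big|\frac{1+\zeta}{1+\zeta/b^2}\big|$. Thus $|\Phi|=b$ on the outer circle and $|\Phi|=1$ on the inner one. The series for $q(1)$ alternates. Its terms decrease in modulus, since $(1-b^{-2j})/j$ and $\sinh(j\log b)/\sinh(j\log\frac ba)$ decrease in $j$. Hence $q(1)\ge0$ and $\Phi(1)\le2/(1+b^{-2})$.

Suppose that $|h(1)|>\Phi(1)$. We may assume that $h(1)>0$ and, replacing $h$ by $\frac12\big(h(\zeta)+\overline{h(\bar\zeta)}\big)$, that $h$ is real on the real axis. Let $t=\Phi(1)/h(1)<1$. By Rouch\'e's theorem, $\Phi-th$ has, like $\Phi$, exactly one zero in the annulus. But it vanishes at $1$, and it also changes sign on $[-b,-a]$, because $\Phi(-a)=1$ and $\Phi(-b)=-b$. This contradiction proves \eqref{eq:ann}.
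\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The functions $\psi^k/\mu_k$, $k\ge n$, are admissible, so $E_n(0)\ge M_n(r)$.

Let $f=F\circ\phi$, $\|f\|_W\le1$. If $r<r_n$, comparison of coefficients shows that $f(z_0)-R_n$ equals $(z_0/r_n)^n$ times the Poisson integral, at $z_0/r_n$, of the function $\zeta^{-n}f(r_n\zeta)$ on $|\zeta|=1$. By \eqref{eq:circ} its modulus is at most $r^n/\mu_n=M_n(r)$. If $r\ge r_n$, then $R_n=0$. The error is then bounded by \eqref{eq:circ} when $r=r_n$, and by Lemma \ref{L1} and \eqref{eq:M} when $r>r_n$. This proves Parts 1 and 2.

The lower constant is attained for $W=1$. For the upper one, let
\[
f_0(z)=z^n\frac{z+r}{r(1+rz)},\qquad W(t)=\frac{\delta}{\delta+f_0(t)} .
\]
Since $|f_0(z)|\le f_0(|z|)$, the function $f_0/\delta$ is admissible, and $\delta E_n(0)\ge f_0(r)=2r^n/(1+r^2)$. As $\delta\to0$ we have $\delta/\mu_n=\inf_t(\delta+f_0(t))t^{-n}\to1$, while $\delta/\mu_k\le\delta+1/r$ for all $k$. Hence $\delta M_n(r)\to r^n$.
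\end{proof}

\begin{Note}
The theorem shows how far $n$ coefficients reach. For $|z_0|\ge r_n$ they improve on the a priori bound by less than a factor of $2$. For $W=(1-t)^\alpha$ we have $r_n=n/(n+\alpha)$. For $W=e^{-c/(1-t)}$, the type of growth reported in \cite{CD} for Painlev\'e I, we have $1-r_n\sim\sqrt{c/n}$.
\end{Note}

\section{Optimal Reconstruction from Inexact Coefficients}\label{S3}

Now let $0<\epsilon\le1$. In $\DD$ an admissible function splits as
\begin{equation}\label{eq:split}
F=P+R,\qquad P=\sum_{k<n}a_k(F)\,\omega^k,\qquad |P|\le n\epsilon,\qquad R=O(\omega^n).
\end{equation}
Above the noise level, $\log|F|$ is thus indistinguishable from a subharmonic function with a logarithmic pole of order $n$. We shall see that this is essentially the only constraint.

\subsection{The Obstacle Problem}

\begin{Definition}\label{DS}
Let $Q\ge0$ be continuous on $\Omega$. The class $\mathcal S(n,\epsilon,Q)$ consists of the subharmonic functions $w$ on $\Omega$ with $\log\epsilon\le w\le Q$ such that
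\[
w=\max(w_0,\log\epsilon)\quad\text{in }\DD
\]
for some $w_0$ subharmonic in $\DD$ with $w_0\le n\log|\omega|+O(1)$ near $0$. The {\em extremal function} is $u=\sup\{w:w\in\mathcal S(n,\epsilon,Q)\}$.

For $0<\rho\le1$, the {\em lower obstacle} $\Theta_\rho$ equals $\log\epsilon+n\log(|\omega|/\rho)$ in $\DD_\rho$ and $\log\epsilon$ elsewhere.
\end{Definition}

\begin{Note}\label{Nglue}
Given $w$, $w_0$ as above and $\rho<1$, let $v=\max(w_0,\Theta_\rho)$ in $\DD$ and $v=w$ elsewhere. Then $v=w$ outside $\DD_\rho$. So $v$ is upper semicontinuous, $v\ge\Theta_\rho$, $\max(v,\log\epsilon)=w$, and $v\le n\log|\omega|+O(1)$ near $0$. At each point where $v>\Theta_\rho$, one of the functions $w_0$, $w$ touches $v$ from below. Hence $v$ satisfies the sub-mean value inequality on all small circles about such a point.
\end{Note}

For $Q=0$, the case of bounded functions, $u$ is obtained from a single Green potential. Suppose that $g$ exists. The function $ng+\Theta_\rho$ extends continuously to $0$, and is harmonic off $\partial\DD_\rho$. Let $p_\rho$ be its least nonnegative superharmonic majorant on $\Omega$, and put $p=p_1$. Clearly $p\le p_\rho\le ng$. By the standard properties of reduced functions \cite[\S2.2]{CC}, $p_\rho$ is continuous, and it is harmonic off the contact set
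\begin{equation}\label{eq:contact}
\{\omega\in\partial\DD_\rho:\ p_\rho-ng=\log\epsilon\}.
\end{equation}
We shall use repeatedly that a subharmonic minorant of a Green potential is $\le0$.

\begin{Proposition}\label{Pp}
If $\Omega$ has a Green's function and $Q=0$, then $u=\max(p-ng,\log\epsilon)$. Moreover $p\equiv0$ if $\epsilon\le\lambda^n$, and $p>0$ everywhere otherwise.
\end{Proposition}

\begin{proof}
The function $\max(p-ng,\log\epsilon)$ is continuous, $\le0$, and harmonic where it exceeds $\log\epsilon$. It belongs to $\mathcal S(n,\epsilon,0)$, with $w_0=p-ng$.

Conversely, take $w$ in this class, let $v$ be as in Note \ref{Nglue}, and put $s=v+ng-p+n\log\rho$. Where $s>0$ we have $v>\Theta_1-n\log\rho\ge\Theta_\rho$. So $s^+$ is subharmonic off $0$. It is bounded near $0$, and $s^+\le ng$. Hence $s\le0$, and letting $\rho\to1$ gives $w\le\max(p-ng,\log\epsilon)$.

The last assertion follows from $\sup_\Omega(ng+\Theta_1)=\log(\epsilon/\lambda^n)$.
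\end{proof}

Thus $p$ measures the accuracy lost to the noise, and its charge sits on the circle $|\omega|=1$.

\subsection{The Optimality Theorem at Finite Precision}

\begin{Theorem}[{\bf Inexact data}]\label{T2}
Let $\Omega$ be conformally a disk, let $W$ be any radial weight, and let $u$ be the extremal function for $Q=\log M_0(|\psi|)$. (For $W=1$, $u$ is given by Proposition \ref{Pp}.) For all $n\ge1$, $0<\epsilon\le1$ and $\omega_0\in\Omega$:
\begin{enumerate}
\item With an absolute constant $c>0$,
\begin{equation}\label{eq:T2}
c\,\frac{\lambda^2}{n^5}\,e^{u(\omega_0)}\ \le\ E_n(\epsilon)\ \le\ \frac{18\,n^2}{\lambda}\,e^{u(\omega_0)} .
\end{equation}
\item Let $A=(a_k(\psi^j))_{0\le k,j<n}$ and $D=\operatorname{diag}(\mu_0,\dots,\mu_{n-1})$. The approximant
\begin{equation}\label{eq:LS}
\hat R=\sum_{j<n}\hat b_j\psi^j,\qquad \hat b=(A^*A+\epsilon^2D^2)^{-1}A^*\tilde a,
\end{equation}
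which does not depend on $\omega_0$, has error at most $3nE_n(\epsilon)$ at every $\omega_0$.
\end{enumerate}
\end{Theorem}

As $\epsilon\to0$, \eqref{eq:LS} becomes the approximant of \cite{CD}. For the lower bound we use the Ohsawa--Takegoshi theorem, in the following form \cite{Bl,GZ}. Turning subharmonic functions into analytic ones by this theorem is an idea of Demailly \cite{Dem}.

\medskip\noindent{\bf (OT)} {\em If $G\subset\DD_2$ is open, $V$ is subharmonic in $G$, $z_0\in G$ and $V(z_0)>-\infty$, then there is $H$ analytic in $G$ with $H(z_0)=e^{V(z_0)}$ and $\int_G|H|^2e^{-2V}dA\le4\pi$.}

\medskip
In the proof, $\rho=n/(n+1)$, so that $\rho\ge\frac12$ and $\rho^n>1/e$. The letter $C$ denotes absolute constants.

\begin{proof}[Proof of the upper bound in \eqref{eq:T2}]
Let $F=P+R$ be admissible. We glue $\log|R|$ to $\log|F|$, giving up one order of vanishing to make room for $P$. Put $\sigma=\frac{2n+1}{2n+2}$, $\eta=9n^2\epsilon$, and
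\[
y_1=\max\big(\sigma|R(\omega)/\omega|,\ \eta|\omega|^{n-1}\big)\quad\text{in }\DD .
\]
On $|\omega|=\rho$ we have $\sigma/|\omega|=1+\frac1{2n}$, and so
\[
|F|\le|R|+n\epsilon\le\max\big((1+\tfrac1{2n})|R|,\ 3n^2\epsilon\big)\le y_1 .
\]
Let $y_0=y_1$ for $|\omega|\le\rho$, and $y_0=\max(y_1,|F|)$ for $\rho<|\omega|<1$. By the last inequality $\log y_0$ is subharmonic in $\DD$. For $|\omega|$ close to $1$ we have $\sigma/|\omega|\le\frac{4n}{4n+1}$, and so
\[
\sigma|R/\omega|\le\tfrac{4n}{4n+1}(|F|+n\epsilon)\le\max(|F|,4n^2\epsilon).
\]
Let $y=\max(y_0,\eta)$ in $\DD$ and $y=\max(|F|,\eta)$ elsewhere. The two expressions agree for $|\omega|$ close to $1$, so $\log y$ is subharmonic on $\Omega$. We restore the lost order by multiplying by $\psi$:
\[
w_0=\log\frac{y_0|\psi|}{9n^2},\qquad w=\max\Big(\log\frac{y|\psi|}{9n^2},\ \log\epsilon\Big).
\]
Then $w_0\le n\log|\omega|+O(1)$ near $0$, and $w=\max(w_0,\log\epsilon)$ in $\DD$. By Lemma \ref{L1}, $|F|\le2e^Q$, and hence $|R\psi/\omega|\le|R|\le3ne^Q$ in $\DD$. Therefore $w\le Q$, so $w\in\mathcal S(n,\epsilon,Q)$ and $w\le u$.

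Outside $\overline{\DD}_\rho$ we have $|\psi|\ge\lambda/2$, and $|F|\le y\le18n^2e^u/\lambda$. In $\overline\DD_\rho$,
\[
|F|\le n\epsilon+\frac{y_0|\omega|}{\sigma}\le ne^u+\frac{y_0|\psi|}{\sigma\lambda}\le\frac{13n^2}{\lambda}e^u .
\]
The bound now follows from \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:T2}]
Write $E=E_n(\epsilon)$ and fix $w\in\mathcal S(n,\epsilon,Q)$. We must show that $e^{w(\omega_0)}\le Cn^5\lambda^{-2}E$. We know that $E\ge\epsilon$ and $E\ge M_n(|z_0|)$. If $|z_0|\ge r_n$, then $e^{w(\omega_0)}\le M_0(|z_0|)=M_n(|z_0|)$. If $z_0=0$, then $e^{w(\omega_0)}=\epsilon$. So let $0<|z_0|<r_n$. We regard all functions as functions of $z$.

\smallskip{\em Step 1: extension to the plane.} For $z\in\CC$ let
\[
m(z)=\log\frac{|z|^n}{\mu_n},\qquad \Lambda(z)=\max_{0\le k\le n}\log\frac{|z|^k}{\mu_k}\ \ge0 .
\]
By \eqref{eq:M}, $\Lambda=Q$ for $|z|<r_n$, and $\Lambda=m$ for $|z|\ge r_n$. Extend $\Theta=\Theta_\rho$ to $\CC$ by the value $\log\epsilon$. Take $v$ from Note \ref{Nglue}, and put $v_1=\max(v,m)$ for $|z|<r_n$ and $v_1=m$ for $|z|\ge r_n$. Then $v_1$ is upper semicontinuous on $\CC$, and
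\[
\Theta\le v_1\le\Lambda,\qquad v_1\le n\log|z|+\text{const}.
\]
Also, $v_1$ has the sub-mean value property at every point where $v_1>\Theta$, since there either $m$ or $v$ touches it from below.

\smallskip{\em Step 2: regularization.} As $\psi$ is univalent in $\DD$, the distortion theorem gives
\[
\left|\frac{z\phi'(z)}{\phi(z)}\right|=\left|\frac{\psi(\omega)}{\omega\psi'(\omega)}\right|\le\frac{1+\rho}{1-\rho}=2n+1\qquad(|\omega|\le\rho).
\]
Thus $\Theta$ is $L$-Lipschitz as a function of $\log z$, with $L=3n^2$, and so is $\Lambda$. For $z\neq0$ define
\[
V(z)=\sup_{h\in\CC}\big(v_1(e^hz)-L|h|\big).
\]
The supremum is attained, because $L>n$. The function $V$ is $L$-Lipschitz in $\log z$, and satisfies $v_1\le V\le\Lambda$ and $V\le n\log|z|+\text{const}$. We claim that $V$ is subharmonic off the compact set
\[
\Sigma=\{z\in\psi(\partial\DD_\rho):\ V(z)=\log\epsilon\}.
\]
Suppose first that $V(z)>\Theta(z)$, and let $h$ realize the supremum. Then $v_1(e^hz)>\Theta(z)+L|h|\ge\Theta(e^hz)$. So the function $v_1(e^h\,\cdot)-L|h|$, which touches $V$ from below at $z$, has the sub-mean value property there. If $V(z)=\Theta(z)$ and $z\notin\Sigma$, then $\Theta$ is harmonic near $z$ and touches $V$ from below. The singularity at $0$ is removable. This proves the claim.

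Let $\delta=\lambda/(50L)$. Between a point with $|z|\ge\lambda/4$ and any point within $3\delta$ of it, $V$ and $\Theta$ change by at most $1$. Let $K=\{z:\operatorname{dist}(z,\Sigma)\le3\delta\}$. Since $\lambda/2\le|z|<1$ on $\Sigma$, we get
\begin{equation}\label{eq:K}
V\le\log\epsilon+1\ \text{ on }K,\qquad K\subset\{\tfrac\lambda4<|z|<\tfrac32\},\qquad K\cap\psi(\DD_{\rho'})=\emptyset,
\end{equation}
where $\rho'=\rho e^{-1/n}$. The last property holds because $\Theta<\log\epsilon-1$ on $\psi(\DD_{\rho'})$. As $w(\omega_0)\le\max(V(z_0),\log\epsilon)$, we are done if $z_0\in K$. Assume that $z_0\notin K$. It remains to bound $e^{V(z_0)}$.

\smallskip{\em Step 3: an analytic function.} Let $H$ be given by (OT) in $G=\DD_2\setminus\Sigma$. Since $|H|^2|z|^{-2n}$ is integrable near $0$, we have $H=O(z^n)$. The mean value inequality on disks of radius $\delta$ gives
\[
|H(z)|\le C\delta^{-1}e^{V(z)}\qquad\text{if }\ \tfrac\lambda4\le|z|\le\tfrac32\ \text{ and }\operatorname{dist}(z,\Sigma)\ge\delta .
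\]
Choose a smooth $\chi$ with $0\le\chi\le1$ and $|\nabla\chi|\le C/\delta$, equal to $0$ within distance $\delta$ of $\Sigma$ and to $1$ off $K$. Put
\[
N(z)=\frac1\pi\int_K\frac{H(\zeta)\,\db\chi(\zeta)}{z-\zeta}\,dA(\zeta),\qquad f=\chi H-N=\sum_{j\ge0}b_jz^j .
\]
Then $f$ is analytic in $\DD_2$. By \eqref{eq:K}, with $B=C\delta^{-2}$,
\begin{equation}\label{eq:fN}
|N|\le B\epsilon\ \text{ in }\CC,\qquad |f|\le Be^{\Lambda}\ \text{ for }\tfrac\lambda4\le|z|\le\tfrac32 .
\end{equation}
Moreover $N$ is analytic off $K$, and $f=-N+O(z^n)$ near $0$.

\smallskip{\em Step 4: truncation.} We claim that $|b_j|\mu_j\le B$ for $j<n$. If $r_j\ge\lambda/4$, this is Cauchy's estimate on $|z|=r_j$, where $e^\Lambda=r_j^j/\mu_j$. If $r_j<\lambda/4$, then $\mu_j\le(\lambda/4)^j$, while $|b_j|\le B\epsilon(\lambda/4)^{-j}$ because $b_j$ is a Maclaurin coefficient of $-N$.

So $F=\sum_{j<n}b_j\psi^j$ has $\|F\|_W\le nB$. Its first $n$ coefficients are those of $-N\circ\psi$, which is analytic in $\DD_{\rho'}$. As $(\rho')^n\ge e^{-2}$, we get $|a_k(F)|\le e^2B\epsilon$ for $k<n$. Hence $F/(e^2nB)$ is admissible, and $|F(\omega_0)|\le e^2nBE$.

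For $j\ge n$, Cauchy's estimate on $|z|=\frac32$ gives $|b_j|\le B(2/3)^{j-n}/\mu_n$. Therefore
\[
|f(z_0)-F(\omega_0)|\le3B|z_0|^n/\mu_n\le3BE .
\]
Finally $e^{V(z_0)}=|f(z_0)+N(z_0)|\le(e^2n+4)BE$, and $B\le Cn^4\lambda^{-2}$.
\end{proof}

\begin{proof}[Proof of Part 2]
This is the usual argument for least squares with a prescribed bound \cite{Mil}. The vector $\hat b$ minimizes $\|Ab-\tilde a\|_2^2+\epsilon^2\|Db\|_2^2$. Let $\|F\|_W\le1$, and let $F$ fit the data. For the first $n$ coefficients $b$ of $F\circ\phi$ we have $Ab=a(F)$, so by \eqref{eq:circ} the minimum is at most $2n\epsilon^2$. It follows that $\|\hat R\|_W\le\sum\mu_j|\hat b_j|\le\sqrt2\,n$, and that $|a_k(\hat R)-\tilde a_k|\le\sqrt{2n}\,\epsilon$ for $k<n$. Thus $(F-\hat R)/(3n)$ is admissible, and \eqref{eq:dual} applies.
\end{proof}

\begin{Note}[Powers of $n$ and $\lambda$ are unavoidable]\label{Nsharp}
Let $W=1$. For $\Omega=\DD_2$, $\epsilon=2^{-n}$ and $\omega_0=1$, Proposition \ref{Pp} gives $e^{u(1)}=\epsilon$. The function $\epsilon\sum_{k<n}\omega^k$ is admissible, so $E_n(\epsilon)\ge ne^{u(1)}$.

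For $\Omega=\DD_{1/\lambda}$, $n=1$, $\epsilon=\lambda^{1/2}$ and $\omega_0=\lambda^{-1/2}$, we have $p=g/2$ outside $\DD$, so $e^{u(\omega_0)}=\lambda^{1/4}$. Applying \eqref{eq:filter} to the inexact data gives $E_1(\epsilon)\le2\lambda^{1/2}=2\lambda^{1/4}e^{u(\omega_0)}$.
\end{Note}

\section{Riemann Surfaces of Arbitrary Topology}\label{S4}

We now fix $\Omega$ and a weight, which need not be radial, and let $\epsilon=e^{-\tau n}$ with $0<\tau<\infty$. If $\Omega$ has a Green's function, we put
\[
u_\tau=\max(p-g,-\tau),\qquad\text{where $p$ is computed for $n=1$, $\epsilon=e^{-\tau}$}.
\]
If it has none, we put $u_\tau=-\tau$.

A surface with a Green's function is of {\em Parreau--Widom type} if $\int_0^\infty\beta_a(t)\,dt<\infty$, where $\beta_a(t)$ is the first Betti number of $\{g(\cdot,a)>t\}$. This does not depend on $a$, and it holds whenever $\Omega$ has finite topology.

Every noncompact Riemann surface carries a locally univalent analytic function \cite{GN}; in applications it is $\omega$ itself. Fix one, and let $d(a)$ be the radius of the largest disk in that coordinate, centered at $a$, which lifts univalently to $\Omega$.

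\begin{Theorem}[{\bf Arbitrary topology}]\label{T3}
Let $\Omega$ be any noncompact Riemann surface containing $\DD$, let $W$ be any weight, and let $\omega_0\in\Omega$.
\begin{enumerate}
\item We have $\limsup_{n\to\infty}\frac1n\log E_n(e^{-\tau n})\le u_\tau(\omega_0)$.
\item We have $\lim_{n\to\infty}\frac1n\log E_n(e^{-\tau n})=u_\tau(\omega_0)$ in each of the following cases:
\begin{enumerate}
\item $\Omega$ has no Green's function;
\item $\Omega$ is of Parreau--Widom type;
\item $\Omega$ has a Green's function and $W/d$ is bounded.
\end{enumerate}
In cases (b) and (c), also $\lim\frac1n\log E_n(0)=-g(\omega_0)$ for $\omega_0\ne0$.
\end{enumerate}
\end{Theorem}

\begin{Lemma}\label{L2}
Assume (b) or (c).
\begin{enumerate}
\item For each $a\in\Omega$ there is $c_a>0$, which can be taken locally uniform in $a$, with the following property. If $s$ is a finite integer combination of functions $g(\cdot,t)$, there is a meromorphic $H$ with $|H|W\le e^s$ on $\Omega$ and $|H|e^{-s}\ge c_a$ at $a$.
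\item Let $K\subset\DD$ be compact. For every smooth $\alpha$ supported in $K$ there is $N$ on $\Omega$ with $\db N=\alpha$ and $\|N\|_W\le C_K\sup|\alpha|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. By the Weierstrass theorem on noncompact surfaces, $s=\log|H_0|+h$ with $H_0$ meromorphic and $h$ harmonic. We take $H=H_0\Phi$, and need an analytic $\Phi$ with $|\Phi|W\le e^h$ and $|\Phi(a)|\ge c_ae^{h(a)}$.

In case (b) we use Widom's theorem \cite{Wid}: every flat unitary line bundle has an analytic section of modulus at most $1$ whose modulus at $a$ is at least $\exp(-\int_0^\infty\beta_a)$. Multiplying a section of the appropriate bundle by $e^{h+i\tilde h}$, where $\tilde h$ is the conjugate of $h$, gives $\Phi$.

In case (c) we use the extended Suita inequality of Guan and Zhou \cite{GZ}. It provides an analytic $\Phi$ with $\Phi(a)=e^{h(a)}$ and $\int_\Omega|\Phi|^2e^{-2h}dA\le\pi/\kappa_a^2$. Here $\kappa_a>0$ is the logarithmic capacity of $\Omega$ at $a$, and both $\kappa_a$ and $dA$ refer to the chosen coordinate. The mean value inequality gives $|\Phi|e^{-h}\le1/(\kappa_ad)$, and we multiply $\Phi$ by a constant.

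Locally $|\Phi|e^{-h}$ is the modulus of an analytic function bounded by $1/W$. By equicontinuity, $c_a/2$ serves for all points near $a$.

2. For $t\in K$, Part 1 with $s=g(\cdot,t)$ and $a=t$ gives a function $k_t$ with a single simple pole at $t$, of residue $1$, such that $|k_t|W\le C_Ke^{g(\cdot,t)}$. Take $\chi\in C_c^\infty(\DD)$ equal to $1$ near $K$, and let $e_t=k_t-\chi/(\omega-t)$. Then $\db e_t=-\db\chi/(\omega-t)$. Also $\|e_t\|_W\le C_K$, where near $K$ we use the maximum principle. The Riemann sums of $\frac1\pi\int e_t\,\alpha(t)\,dA(t)$ therefore form a normal family. If $e$ is one of their limits, then
\[
N=e+\frac{\chi}\pi\int\frac{\alpha(t)}{\omega-t}\,dA(t)
\]
has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
1. Choose admissible functions $F_n=P_n+R_n$, split as in \eqref{eq:split}, with $|F_n(\omega_0)|\ge\frac12E_n(e^{-\tau n})$. Put
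\[
w_n=\max\big(\tfrac1n\log|F_n|,-\tau\big)\ \text{ on }\Omega,\qquad y_n=\max\big(\tfrac1n\log|R_n/\omega^n|,-\tau\big)\ \text{ on }\DD .
\]
These subharmonic functions are locally uniformly bounded, and $w_n\le-\frac1n\log W$. In $\DD$,
\[
\big|w_n-\max(y_n+\log|\omega|,-\tau)\big|\le\tfrac1n\log(n+1).
\]
Take a subsequence realizing the upper limit. By compactness \cite[\S3.2]{Hor}, along a further subsequence $w_n\to w$ and $y_n\to y$ in $L^1_{\rm loc}$, with $w,y$ subharmonic and $\limsup w_n(\omega_0)\le w(\omega_0)$. We have $-\tau\le w\le0$. In $\DD$ we have $w=\max(y+\log|\omega|,-\tau)$ almost everywhere, hence everywhere. Thus $w\in\mathcal S(1,e^{-\tau},0)$.

If $g$ exists, Proposition \ref{Pp} gives $w\le u_\tau$. If not, $w$ is constant and equals $w(0)=-\tau$.

2. Since $E_n(\epsilon)\ge\epsilon$, there is nothing more to prove when $u_\tau(\omega_0)=-\tau$. This covers (a). In cases (b) and (c), fix $\delta>0$ with $(p-g)(\omega_0)>-\tau+\delta$. Note that $\delta<\tau$. Let $\rho=e^{-\delta}$. Constants $C$ below do not depend on $n$.

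Consider $p_\rho\ge p$, computed for $n=1$, $\epsilon=e^{-\tau}$. It is the Green potential $G\nu$ of a finite measure $\nu$ on the compact contact set $\Sigma$ of \eqref{eq:contact}. Choose an open set $U\supset\Sigma$, relatively compact in $\{\rho^2<|\omega|<1\}$, on which $p_\rho-g<-\tau+\delta/2$. Then $\omega_0\notin\overline U$. Let $0\le\chi\le1$ be smooth, equal to $0$ near $\Sigma$ and to $1$ off a compact subset of $U$.

Choose finite sums $\nu_n$ of unit masses on $\Sigma$ with $\nu_n/n\to\nu$ weakly, and let $s_n=G\nu_n-ng$. Then $s_n/n\to p_\rho-g$ locally uniformly off $\Sigma\cup\{0\}$. For large $n$, therefore,
\[
s_n\le-n(\tau-\delta)<0\quad\text{on }\overline U\cap\operatorname{supp}\chi .
\]
The function equal to $s_n^+$ off $U$ and to $0$ on $U$ is then a subharmonic minorant of $G\nu_n$. So $s_n\le0$ on all of $\operatorname{supp}\chi$.

Lemma \ref{L2}, with $s=s_n$ and $a=\omega_0$, gives $H_n=O(\omega^n)$, with poles only on $\Sigma$, such that $\|\chi H_n\|_W\le1$ and $|H_n(\omega_0)|\ge c_{\omega_0}e^{s_n(\omega_0)}$. It also gives $N_n$ with $\db N_n=H_n\db\chi$ and $\|N_n\|_W\le Ce^{-n(\tau-\delta)}$. The function $F_n=\chi H_n-N_n$ is analytic on $\Omega$, and $\|F_n\|_W\le C$. Its first $n$ coefficients are those of $-N_n$, which is analytic for $|\omega|\le\rho^2$. Hence $|a_k(F_n)|\le Ce^{-n\tau+3n\delta}$ for $k<n$, and
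\[
E_n(e^{-\tau n})\ \ge\ C^{-1}e^{-3n\delta}\Big(c_{\omega_0}e^{s_n(\omega_0)}-Ce^{-n(\tau-\delta)}\Big).
\]
The first term in the bracket dominates. So the lower limit is at least $(p-g)(\omega_0)-3\delta$, and we let $\delta\to0$.

For exact data, Lemma \ref{L2} with $s=-ng$ gives $E_n(0)\ge c_{\omega_0}e^{-ng(\omega_0)}$. The opposite bound on the rate follows from Part 1 and Proposition \ref{Pp}, with $\tau$ large.
\end{proof}

\begin{Note}\label{Ntop}
\begin{enumerate}
\item Let $\Omega=\DD/\Gamma$, with $0$ lying over $0$ and $z_0$ over $\omega_0$. By Myrberg's classical formula, $e^{-g(\omega_0)}=\prod_{\gamma\in\Gamma}|\gamma(z_0)|$. Passing to the universal cover, as in \cite{CD}, retains only one factor of this product, and so loses exponentially in $n$.
\item Some hypothesis is needed in Part 2. Let $\Omega$ be the complement in $\CC$ of the ternary Cantor set in $[1,2]$, and let $W=1$. This set has positive capacity and zero length. So $g$ exists, but all bounded analytic functions are constant. Thus $E_n(\epsilon)=\epsilon$, although $u_\tau(\omega_0)>-\tau$ for $\tau>g(\omega_0)$.
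\end{enumerate}
\end{Note}

\section{Illustration of the Gain in Accuracy}\label{S5}

\subsection{How Many Digits Are Needed}

Theorem \ref{T3} and the last assertion of Proposition \ref{Pp} give the following at once.

\begin{Corollary}\label{Cor}
In cases (b) and (c), let $\omega_0\notin\DD$. Coefficients of precision $e^{-\tau n}$ yield the same exponential rate as exact ones if and only if $\tau\ge\log(1/\lambda)$.
\end{Corollary}

The order $n=\log\epsilon/\log\lambda$ is the one at which the re-expansion breaks down \cite{CDM}. The corollary shows that no procedure can keep the exact-data rate beyond this order. The error can nevertheless continue to decrease, as we now show.

\subsection{The One-Cut Plane}

Let $\Omega=\CC\setminus[1,\infty)$, so that $\psi=\frac{1-\sqrt{1-\omega}}{1+\sqrt{1-\omega}}$ and $\lambda=3-2\sqrt2$. For $0<\kappa<1$ define
\[
\Sigma_\kappa=\{e^{i\theta}:\sin^2\tfrac\theta2\ge\kappa\},\qquad S(\omega)=\frac{\sqrt{(1-\omega)^2+4\kappa\omega}}{1-\omega},\qquad \xi=\sqrt{\frac{1+S}{2}} .
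\]
The first root is cut along $\Sigma_\kappa$, with $S(0)=1$. Since $S^2=1+4\kappa\omega/(1-\omega)^2$, we have $S\le-1$ only on $(1,\infty)$. So the principal root $\xi$ is analytic in $\Omega\setminus\Sigma_\kappa$.

\begin{Proposition}
Each $\tau\in(0,\log(3+2\sqrt2))$ corresponds to exactly one $\kappa\in(0,1)$ through
\begin{equation}\label{eq:tau}
\tau=\int_1^\infty\left(\frac12-\frac12\sqrt{1-\frac{4\kappa x}{(1+x)^2}}\,\right)^{1/2}\frac{dx}{x},
\end{equation}
and then $u_\tau=\max(V,-\tau)$, where $V(\omega)=\Re\int_1^\omega\xi(t)\,dt/t$.
\end{Proposition}

\begin{proof}
The integral \eqref{eq:tau} increases continuously with $\kappa$, from $0$ to $\int_1^\infty x^{-1}(1+x)^{-1/2}dx=\log(3+2\sqrt2)$.

On $\Sigma_\kappa$ we have $S=\pm(1-\kappa/\sin^2\frac\theta2)^{1/2}$, with the upper sign on the inner side. So $\xi$ is real on both sides of the arc, and is larger on the inner one. It follows that $V$ is single-valued, is constant on $\Sigma_\kappa$, and is superharmonic across it, since $\partial V/\partial\log|\omega|=\Re\xi$. Near $0$, $V=\log|\omega|+O(1)$.

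On $(1,\infty)$ the function $\xi$ is imaginary, and $\xi=O(|\omega|^{-1/2})$ at infinity. So $V$ tends to $0$ on the cut and at infinity. Integrating along $(-\infty,-1)$ gives $V=-\tau$ on $\Sigma_\kappa$. On the rest of the upper unit semicircle $S$ is a positive multiple of $i$, so $\partial_\theta V=-\Im\xi<0$. By symmetry, $V\ge-\tau$ on the whole circle.

By the minimum principle, $V+g$ is a nonnegative superharmonic majorant of $g+\Theta_1$. It equals $g+\Theta_1$ on $\Sigma_\kappa$, is harmonic elsewhere, and vanishes on $\partial\Omega$. It is therefore the least such majorant, $p$.
\end{proof}

As $\omega\to1$ we have $\xi\sim\kappa^{1/4}(1-\omega)^{-1/2}$. Hence $u_\tau\sim\kappa^{1/4}\log|\psi|$ as $\omega\to1$ along any ray other than the cut. In terms of exponential rates, $n$ inexact coefficients are there worth $\kappa^{1/4}n$ exact ones. For small $\tau$, \eqref{eq:tau} gives $\tau\sim\frac\pi2\sqrt\kappa$. With $T=\tau n=\log(1/\epsilon)$ we obtain
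\[
\kappa^{1/4}n\sim\sqrt{2nT/\pi}.
\]
By Theorem \ref{T2}, the approximant \eqref{eq:LS} realizes this rate for radial weights. Any procedure that stops at the breakdown order has only $T/\log(3+2\sqrt2)$ coefficients at its disposal. The ratio of the two numbers is unbounded as $n/T\to\infty$.

\section{Comparison to Existing Results}\label{S6}

{\em Exact data.} For $W=1$, the value $E_n(0)=r^n$ and the damping factors in \eqref{eq:filter} belong to the optimal recovery theory of Osipenko \cite{Os76}; see also \cite{MR}. The range $r\le r_n$ of Theorem \ref{T1} is this result applied in $\DD_{r_n}$. Comparisons of radial weights with their monomial envelopes, up to constant factors, appear in the work of Abakumov and Doubtsov \cite{AD}. What Theorem \ref{T1} adds is the bound on the whole surface, for every weight, with the best constant $2/(1+r^2)$. For exact data and bounded functions, the Green's function rate in Theorem \ref{T3} is a direct consequence of Widom's theorem.

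{\em Inexact data.} Osipenko \cite{Os83} studied recovery from inexact values at real nodes. Hovsepyan \cite{Hov} expressed the optimal error for finitely many inexact values, in a Hilbert space, through a resolvent. Power laws in $\epsilon$ for continuation from a curve or a subdomain are given in \cite{DT,GH,Tre}. The papers \cite{CDM,DM} concern the breakdown of particular approximants. To our knowledge, the joint dependence of the optimal error on $n$ and $\epsilon$, given by Theorems \ref{T2} and \ref{T3}, had not been determined, even for the one-cut plane.

\begin{thebibliography}{99}\small
\bibitem{AD} E. Abakumov and E. Doubtsov, Approximation by proper holomorphic maps and tropical power series, Constr. Approx. 47 (2018); arXiv:1510.01616.
\bibitem{Bl} Z. B{\l}ocki, Suita conjecture and the Ohsawa--Takegoshi extension theorem, Invent. Math. 193 (2013), 149--158.
\bibitem{CC} C. Constantinescu and A. Cornea, {\em Potential Theory on Harmonic Spaces}, Springer, 1972.
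\bibitem{CD} O. Costin and G. V. Dunne, Uniformization and constructive analytic continuation of Taylor series, Comm. Math. Phys. 392 (2022); arXiv:2009.01962.
\bibitem{CDM} O. Costin, G. V. Dunne and M. Meynig, Noise effects on Pad\'e approximants and conformal maps, J. Phys. A 55 (2022); arXiv:2208.02410.
\bibitem{Dem} J.-P. Demailly, Regularization of closed positive currents and intersection theory, J. Algebraic Geom. 1 (1992), 361--409.
\bibitem{DT} L. Demanet and A. Townsend, Stable extrapolation of analytic functions, Found. Comput. Math. 19 (2019), 297--331.
\bibitem{DM} M. Derevyagin and M. Meynig, A remark on Chebyshev rational functions, multipoint Pad\'e approximants and noise, arXiv:2606.13965.
\bibitem{GH} Y. Grabovsky and N. Hovsepyan, Explicit power laws in analytic continuation problems via reproducing kernel Hilbert spaces, arXiv:1907.13325.
\bibitem{GZ} Q. Guan and X. Zhou, A solution of an $L^2$ extension problem with an optimal estimate and applications, Ann. of Math. 181 (2015), 1139--1208.
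\bibitem{GN} R. C. Gunning and R. Narasimhan, Immersion of open Riemann surfaces, Math. Ann. 174 (1967), 103--108.
\bibitem{Hor} L. H\"ormander, {\em Notions of Convexity}, Birkh\"auser, 1994.
\bibitem{Hov} N. Hovsepyan, On the optimal analytic continuation from discrete data, arXiv:2106.01471.
\bibitem{MR} C. A. Micchelli and T. J. Rivlin, A survey of optimal recovery, in {\em Optimal Estimation in Approximation Theory}, Plenum, 1977, 1--54.
\bibitem{Mil} K. Miller, Least squares methods for ill-posed problems with a prescribed bound, SIAM J. Math. Anal. 1 (1970), 52--74.
\bibitem{Os76} K. Yu. Osipenko, Best approximation of analytic functions from information about their values at a finite number of points, Math. Notes 19 (1976), 17--23.
\bibitem{Os83} K. Yu. Osipenko, Best methods for approximating analytic functions given with an error, Math. USSR-Sb. 46 (1983), 353--374.
\bibitem{Rob} R. M. Robinson, Analytic functions in circular rings, Duke Math. J. 10 (1943), 341--354.
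\bibitem{Tre} L. N. Trefethen, Quantifying the ill-conditioning of analytic continuation, BIT 60 (2020); arXiv:1908.11097.
\bibitem{Wid} H. Widom, $\mathcal H_p$ sections of vector bundles over Riemann surfaces, Ann. of Math. 94 (1971), 304--324.
\end{thebibliography}

\end{document}
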